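# Bandit Dynamics in Large Congestion Games: No Regret and Convergence to Nash Equilibrium in Time Polylogarithmic in the Number of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a no-regret algorithm for congestion games with semi-bandit or bandit feedback. When all $n$ agents use it, play reaches an $\epsilon$-Nash equilibrium in $\mathrm{poly}(m,1/\epsilon,\log n)$ rounds, where $m$ is the number of resources. Earlier bounds for general congestion games are polynomial in $n$. The guarantee covers every agent, and it needs no symmetry, no Lipschitz condition on the costs and no communication. Under semi-bandit feedback it replaces the $O(n^{6.5}m^7/\epsilon^5)$ bound of Panageas et al. by $\tilde O(\min\{m^7/\epsilon^5,\ nm^6/\epsilon^4\})$. A variant converges in the last iterate, again in polylogarithmic time, and $\Omega(\log n)$ rounds are necessary.

## 1 Introduction

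In a congestion game [23], each of $n$ agents picks a subset of $m$ resources and pays a load-dependent cost for each of them. Routing is the standard example. A driver sees only the delays on her own route (*semi-bandit feedback*), or only her total travel time (*bandit feedback*).

Cui, Xiong, Fazel and Du [6] asked whether agents with such feedback can have no regret and also converge to a Nash equilibrium (NE), at a rate independent of the exponentially large number of strategies. Panageas, Skoulakis, Viano, Wang and Cevher [21] achieved this under semi-bandit feedback, and Dadi et al. [8] under bandit feedback.

These works leave a second large parameter in place. Their convergence times grow like $n^{6.5}$ or faster, and a road network may have millions of users. Times logarithmic in $n$ are known for load balancing on parallel links [4, 14]. Ackermann, Berenbrink, Fischer and Hoefer [2] obtain them for symmetric games of bounded elasticity in which agents observe one another. Their guarantee leaves a small fraction of the agents unsatisfied, and they note that their dynamics need polynomially many rounds to satisfy the last agent.

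**Question.** *Are there no-regret update rules under (semi-)bandit feedback that bring **every** agent of **every** congestion game within $\epsilon$ of a best response in $\mathrm{poly}(m,1/\epsilon,\log n)$ rounds?*

**Our Contribution.** We answer yes, with an algorithm called Gradient Descent with Friction (GDF).

- ***No-regret guarantees.*** Against any adversary, GDF has regret $\tilde O(m^{7/5}T^{4/5})$ under semi-bandit feedback and $\tilde O(m^{11/5}T^{4/5})$ under bandit feedback.
- ***Convergence to NE.*** If all agents use GDF, they reach an $\epsilon$-NE in $\tilde O(m^7/\epsilon^5)$ rounds under semi-bandit feedback and $\tilde O(m^{11}/\epsilon^5)$ rounds under bandit feedback. The number of agents enters only through logarithms. For fixed $n$, the dependence on $\epsilon$ also improves from $\epsilon^{-5}$ to $\epsilon^{-4}$.
- ***Last iterate.*** A variant settles permanently on one $\epsilon$-NE after $\mathrm{poly}(m,1/\epsilon,\log n)$ rounds.
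- ***Lower bound.*** Every algorithm needs $\Omega(\log n)$ rounds, even with two resources.

To our knowledge, no polylogarithmic bound was known for uncoupled dynamics in general congestion games, even with full information.

**Remark 1.1 (Notion of convergence).** As in [6, 8, 21], equilibria are mixed, $\epsilon$ is additive, and resource costs are bounded. The main theorem bounds the time average of the largest gain that any agent could get by deviating. The last-iterate variant has a larger polynomial bound, and we claim no regret guarantee for it.

| Method | Feedback | Adversarial regret | Rounds to $\epsilon$-NE |
|---|---|---|---|
| Frank–Wolfe [6] | semi-bandit | not established | $n^{12}m^9/\epsilon^6$ |
| SBGD-CE [21] | semi-bandit | $m^2T^{4/5}$ | $n^{6.5}m^7/\epsilon^5$ |
| **GDF** | semi-bandit | $m^{1.4}T^{4/5}$ | $\min\{m^7/\epsilon^5,\ nm^6/\epsilon^4\}$ |
| Frank–Wolfe [6] | bandit | not established | $n^{12}m^{12}/\epsilon^6$ |
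| BGD-CE [8, Table 1] | bandit | $m^{2.8}T^{4/5}$ | $n^{13.5}m^{13}/\epsilon^5$ |
| **GDF** | bandit | $m^{2.2}T^{4/5}$ | $\min\{m^{11}/\epsilon^5,\ nm^{10}/\epsilon^4\}$ |

*Table 1: Bounds for general congestion games, up to polylogarithmic factors.*

**Our Techniques and Related Work.** Polynomial dependence on $n$ has three sources.

*Overshooting.* Suppose $n$ agents share a link whose cost jumps at load $n/2$. A common step size much above $n^{-1/2}$ makes the load swing across the jump. A smaller one is too slow for an agent elsewhere who must change her route completely. In GDF, each agent starts a phase with a step size below $1/n$ and doubles it only when doing so has paid off. Her regret against a strategy is then proportional to its distance from her starting point, so agents with no reason to move contribute almost no error. This adapts the reward doubling of Streeter and McMahan [24]. High-probability bounds of this type appear in [25], and online learning of displacements appears in [7].

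*Non-convexity.* The potential is not convex in mixed strategies. We show that, after adding a small logarithmic barrier, it is convex up to an additive error independent of $n$ (Lemma 5.1). Michou, Kontalexi and Fotakis [17] convexify the potential of symmetric games in a different way, with a consensus penalty whose weight can grow linearly in $n$.

*The range of the potential.* The potential can be as large as $nm$, while one dissatisfied agent certifies a decrease of only $\epsilon$. We therefore charge agents a small *friction* for moving, and raise it logarithmically many times. Each increase halves the potential that can still be released profitably, until this amount is polynomial in $m$, $1/\epsilon$ and $\log n$. This is an algorithmic form of Ekeland's variational principle [12]. It is related to recursive regularization in convex optimization [3, 10].

We take Carathéodory sampling and bounded-away polytopes from [21, 8], and the bandit estimator from [1]. The adversarial guarantee uses the standard device of monitoring regret and switching to a safe algorithm [9].

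**Further Related Work.** No-regret play in nonatomic games, where the potential is convex, is studied in [5]. Dong, Wang and Yu [11] obtain $T^{4/5}$ Nash regret in potential games, and Etesami [13] treats Markov extensions. The last-iterate rate $t^{-1/3}$ of [17] holds for symmetric games with strictly increasing costs and observed loads, with constants polynomial in $n$. Fearnley et al. [15] give a centralized algorithm for parallel links whose number of queries is logarithmic in $n$. Our lower bound adapts their binary-search argument to mixed equilibria.

## 2 Preliminaries and Our Results

### 2.1 Congestion Games

There are $n$ agents and a set $E$ of $m$ resources. Agent $i$ has a strategy set $\mathcal P_i\subseteq\{0,1\}^E$. Resource $e$ has a non-decreasing cost function $c_e:[n]\to[0,1]$. In the profile $p$, agent $i$ pays $\sum_e p_{ie}\,c_e(\sum_j p_{je})$. Costs in $[0,c_{\max}]$ are handled by rescaling. Note that a single agent may move a cost from $0$ to $1$.

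### 2.2 Implicit Description of the Strategy Space

Let $\mathcal X_i=\mathrm{conv}(\mathcal P_i)$ and $V_i=\mathrm{span}(\mathcal X_i-\mathcal X_i)$. Let $E_i$ be the set of resources used by some strategy of agent $i$. By Carathéodory's theorem, each $x_i\in\mathcal X_i$ is the mean of a distribution on at most $m+1$ strategies.

When agents randomize independently, expected costs depend only on the means $x=(x_1,\dots,x_n)$. Put
$$g_{ie}(x)=\mathbb E\Big[c_e\Big(1+\sum_{j\ne i}p_{je}\Big)\Big],\qquad \mathrm{Gap}_i(x)=\max_{y\in\mathcal X_i}\langle g_i(x),x_i-y\rangle .$$
The profile is an *$\epsilon$-NE* if $\mathrm{Gap}(x):=\max_i\mathrm{Gap}_i(x)\le\epsilon$. Since $g_{ie}\in[0,1]$ and $|g_{ie}(x)-g_{ie}(x')|\le\sum_{j\ne i}|x_{je}-x'_{je}|$, we have
$$|\mathrm{Gap}(x)-\mathrm{Gap}(x')|\le\sum_j\|x_j-x'_j\|_1. \tag{1}$$

### 2.3 Semi-Bandit and Bandit Learning Dynamics

In round $t$, agent $i$ draws $p_i^t\in\mathcal P_i$ using her own history and private randomness. We write $x_i^t$ for its mean given the past. She pays $\langle c_i^t,p_i^t\rangle$, where $c_i^t\in[0,1]^E$. Under semi-bandit feedback she observes $c_{ie}^t$ for the resources she used. Under bandit feedback she observes only the total.

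Let $g_i^t$ be the mean of $c_i^t$ given the past. There are two settings.

- In *self-play*, $c_{ie}^t=c_e(1+\sum_{j\ne i}p^t_{je})$, so $g_i^t=g_i(x^t)$. We also allow noise: $c_{ie}^t$ may be any $[0,1]$-valued variable that has this mean given the past and all current draws.
- In the *adversarial setting*, an adversary who knows the past chooses $c_i^t=g_i^t$. The *regret* is $\max_{p\in\mathcal P_i}\sum_{t\le T}\langle c_i^t,p_i^t-p\rangle$.

The agents start in the same round. Each knows her own strategy set, $m$, a confidence level $\delta$ and a common upper bound $N\ge n$. The notation $\tilde O$ hides powers of $\log(2NmT/\delta)$. The introduction takes $N=n$.

**Main Result.** *There is a no-regret algorithm for bandit feedback under which self-play reaches an $\epsilon$-NE of any congestion game in $\mathrm{poly}(m,1/\epsilon,\log N)$ rounds.*

Section 3 gives the algorithm and the formal statements. Sections 4 and 5 derive the regret and convergence bounds from a sequence of lemmas. The appendices contain all remaining proofs.

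## 3 Gradient Descent with Friction

### 3.1 Exploring via a Barrier

Under semi-bandit feedback, let
$$R_i(x)=-\sum_{e\in E_i}\ln x_e\quad\text{on}\quad U_i=\{x\in\mathrm{aff}\,\mathcal X_i:\ x_e>0\ \ \forall e\in E_i\}.$$
Under bandit feedback, add to this an $m$-self-concordant barrier for $\mathcal X_i$, which exists by [16], and let $U_i=\mathrm{relint}\,\mathcal X_i$. Define
$$(\nu,\alpha,G,q)=\begin{cases}(m,\ 1,\ \sqrt m,\ 7)&\text{semi-bandit,}\\ (2m,\ 6m,\ m^2,\ 11)&\text{bandit.}\end{cases}$$
In both cases $R_i$ is a $\nu$-self-concordant barrier on $U_i$.

For $h\in V_i$, the *local norm* is given by $\|h\|_x^2=h^\top\nabla^2R_i(x)h$. It satisfies $\|h\|_x^2\ge\sum_{e\in E_i}h_e^2/x_e^2$. We write $\langle\cdot,\cdot\rangle_x$ for its inner product, $\|\cdot\|_x^*$ for its dual, and $B_i(y,x)$ for the Bregman divergence of $R_i$.

Let $o_i$ minimize $R_i$ over $\mathcal X_i\cap U_i$. For $\tau\in(0,1/4]$, put
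$$\mathcal X_i^\tau=(1-\tau)\mathcal X_i+\tau o_i,\qquad S=6\nu\alpha/\tau .$$

**Lemma 3.1.** *For $x\in\mathcal X_i^\tau$, $y\in\mathcal X_i$ and $h\in V_i$,*
$$\|y-o_i\|_{o_i}\le3\nu,\quad \|h\|_x\le\tfrac\alpha\tau\|h\|_{o_i},\quad \|y-x\|_x\le S,\quad 0\le R_i(x)-R_i(o_i)\le\nu\ln\tfrac1\tau .$$

To *play* $x\in\mathcal X_i^\tau$ means the following.

- *Semi-bandit.* Draw $p$ with mean $x$, and set $\hat g_e=c^t_{ie}\,p_e/x_e$ for $e\in E_i$.
- *Bandit.* Take an orthonormal basis of $(V_i,\|\cdot\|_x)$, and draw $b$ uniformly from the basis vectors and their negatives. Draw $p$ with mean $x+b$ and observe the total cost $C$. Let $\hat g$ be the functional $h\mapsto(\dim V_i)\,C\,\langle b,h\rangle_x$.

**Lemma 3.2.** *In both cases, given the past, $p$ has mean $x$, the mean of $\hat g$ agrees with $g_i^t$ on $V_i$, and $\|\hat g\|_x^*\le G$.*

### 3.2 The Algorithm and Formal Guarantees

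For a horizon $T$, set
$$\Lambda=\Big\lceil\log_2\frac{10NmT}\delta\Big\rceil,\qquad Q=G^2\nu\alpha\Lambda^6,\qquad \tau=\min\Big\{\Big(\frac QT\Big)^{1/5},\Big(\frac{NQ}T\Big)^{1/4}\Big\},$$
$$\zeta=\frac\tau{100\Lambda},\qquad \theta=\frac\zeta{12\nu\alpha},\qquad L=\Big\lceil\frac{(108G)^2\Lambda^3}{\zeta^2}\Big\rceil,\qquad M=\Big\lceil\frac2\theta\Big\rceil .$$
Here $\zeta$ is the unit of friction. A *phase* lasts $L$ rounds, and an agent may move a fraction $\theta$ of the way to any other point during it. A *stage* consists of $M$ phases, except that stage $\Lambda+1$ lasts until the end. The regret monitor uses
$$D=\frac m{2\tau}\Big(1+\ln\frac1\theta\Big),\qquad \epsilon_0=\tau\Big(m+\nu\ln\frac1\tau+\ln(1+S)\Big),$$
$$\Gamma=\epsilon_0T+\frac L\theta\min\{5D+4m\Lambda,\ 3Nm\},\qquad \Xi=3GS\sqrt{T\Lambda}.$$

The inner routine works on a compact convex set $W\ni0$ in a Euclidean space, where functionals are identified with vectors. Write $W_\rho=\{u\in W:\|u\|\le\rho\}$ and $\sigma_Z(\rho)=\max_{u\in W_\rho}\langle -Z,u\rangle$.

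> **Algorithm 1: Doubling Gradient Descent on $W$**
>
> 1. Set $\rho\leftarrow2^{-\Lambda}$, $h\leftarrow0$, $Z\leftarrow0$ and $\beta\leftarrow12G\sqrt{L\Lambda}$.
> 2. For $t=1,\dots,L$:
>    - Output $h^t=h$ and receive $\hat z^t$.
>    - Set $Z\leftarrow Z+\hat z^t$ and $h\leftarrow\Pi_{W_\rho}\big[h-\frac{\rho}{3G\sqrt L}\hat z^t\big]$.
>    - If $\sigma_Z(\rho)-\sigma_Z(\rho/2)\ge3\beta\rho$, set $\rho\leftarrow2\rho$, $h\leftarrow0$ and $Z\leftarrow0$.

> **Algorithm 2: Gradient Descent with Friction for agent $i$, horizon $T$**
>
> 1. If $\tau>1/4$, use a fixed strategy in all rounds. Otherwise set the *anchor* $a_i\leftarrow o_i$.
> 2. For phases $k=1,2,\dots$, until round $T$:
>    - Set the stage $j=\min\{\lceil k/M\rceil,\Lambda+1\}$ and the friction $\eta=(25j-3)\zeta$.
>    - Start Algorithm 1 on $W_i=\theta(\mathcal X_i^\tau-a_i)$ with the norm $\|\cdot\|_{a_i}$.
>    - For $L$ rounds, play $x_i^t=a_i+h_i^t$ and pass $\hat z_i^t=\hat g_i^t+\tau\nabla R_i(a_i)+\eta v_i^t$ to Algorithm 1. Here $v_i^t$ is a subgradient of $\|\cdot\|_{a_i}$ at $h_i^t$.
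>    - Replace $a_i$ by the average of the $L$ points played.
> 3. *Monitor.* If after some round $t$ we have $\max_{y\in\mathcal X_i^\tau}\sum_{t'\le t}\langle\hat g_i^{t'},x_i^{t'}-y\rangle>\Gamma+\Xi$, abandon Step 2. Restart from $o_i$ and use the update
> $$x_i^{t+1}=\arg\min_{x\in\mathcal X_i^\tau}\Big\{\tfrac1{G\sqrt T}\langle\hat g_i^t,x\rangle+B_i(x,x_i^t)\Big\}.$$

GDF runs Algorithm 2 on consecutive blocks of lengths $1,2,4,\dots$, with confidence level $\delta/2^{k+1}$ in the block of length $2^k$. Let
$$\mathcal H(T)=\log^{5/2}\Big(\frac{2NmT}\delta\Big)\cdot\min\Big\{m^{q/5}T^{4/5},\ (Nm^{q-1})^{1/4}T^{3/4}\Big\}.$$

**Theorem 3.3.** *Against any adversary, with probability at least $1-\delta$, GDF has regret $O(\mathcal H(T))$ for all $T$.*

**Theorem 3.4.** *If all agents use GDF, then with probability at least $1-\delta$,*
$$\sum_{t=1}^T\mathrm{Gap}(x^t)=O(\mathcal H(T))\qquad\text{for all }T.$$

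The implied constants are absolute. Dividing by $T$ and applying Markov's inequality gives the following.

**Corollary 3.5.** *With probability at least $1-\delta$, the average gap is at most $\epsilon$ for all $T\ge T_0$, where*
$$T_0=\tilde O\big(\min\{m^q/\epsilon^5,\ Nm^{q-1}/\epsilon^4\}\big).$$
*For such $T$ and any $\gamma\in(0,1)$, at least $(1-\gamma)T$ of the profiles played are $(\epsilon/\gamma)$-NE.*

**Theorem 3.6 (Last iterate).** *For each $\epsilon,\delta\in(0,1)$ there is a variant of Algorithm 2 with the following property. If all agents use it, then with probability at least $1-\delta$ they play one fixed $\epsilon$-NE in every round after round $\mathrm{poly}(m,1/\epsilon,\log(N/\delta))$.*

**Theorem 3.7 (Lower bound).** *For every algorithm, even a centralized one, there is a game with $n$ agents and two resources in which, with probability $1-O(n^{-1/4})$, none of the first $\frac14\log_2n$ profiles is a $\frac17$-NE.*

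**Remark 3.8 (Unknown population).** The bound $N$ can be dispensed with. Fix a small $b>0$, and use $N=2^{T^b}$ in the block of length $T$. The blocks with $N<n$ have total length $O((\log_2 n)^{1/b})$. In the other blocks, the exponent $4/5$ becomes $4/5+5b/2$.

**Remark 3.9 (Running time).** A round requires one Carathéodory decomposition and a constant number of convex programs, which we treat as solved exactly, as in [21]. Under semi-bandit feedback these have size polynomial in the inequality description of $\mathcal X_i$. The same holds under bandit feedback for paths in acyclic networks, where $-\sum_e\ln x_e$ is itself a barrier for $\mathcal X_i$. For other polytopes, the bandit version must also evaluate the added barrier.

## 4 Proof of Theorem 3.3

The bounds for the blocks sum geometrically. So for both Theorem 3.3 and Theorem 3.4, it suffices to prove a bound of $O(m\Lambda\tau T)$ on every prefix of one block of length $T$. This is $O(\mathcal H(T))$ because $m^5G^2\nu\alpha\le12m^q$. The bound is trivial when $\tau>1/4$, so we assume $\tau\le1/4$ from now on.

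**Lemma 4.1.** $\Gamma+\Xi=O(m\Lambda\tau T)$.

**Lemma 4.2.** *Suppose agent $i$ plays points of $\mathcal X_i^\tau$. With probability at least $1-4\exp(-\Lambda)$,*
$$\Big|\sum_{t'\le t}\langle\hat g_i^{t'}-g_i^{t'},x_i^{t'}-y\rangle\Big|\le\Xi\qquad\text{for all }t\le T,\ y\in\mathcal X_i .$$

**Lemma 4.3.** *Over any initial segment of the rounds after the switch in Step 3, $\sum_t\langle\hat g_i^t,x_i^t-y\rangle\le\Xi$ for all $y\in\mathcal X_i^\tau$.*

Fix $p\in\mathcal P_i$ and let $y=(1-\tau)p+\tau o_i$. One round adds at most $GS\le\Xi$ to the monitored sum. By Step 3 and Lemma 4.3, every prefix therefore satisfies $\sum_t\langle\hat g_i^t,x_i^t-y\rangle\le\Gamma+3\Xi$.

We now make three replacements in this sum. Replacing $\hat g_i^t$ by $c_i^t$ costs at most $\Xi$, by Lemma 4.2. Replacing $x_i^t$ by $p_i^t$ costs at most $m\sqrt{2T\Lambda}\le\Xi$, by the Azuma–Hoeffding inequality. Replacing $y$ by $p$ costs at most $\tau mT\le\Gamma$.

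The regret is thus at most $2\Gamma+5\Xi$ with probability at least $1-5\exp(-\Lambda)\ge1-\delta$. Lemma 4.1 completes the proof. ∎

## 5 Proof of Theorem 3.4

We analyze self-play with the monitors turned off, and show at the end that they would not have fired.

### 5.1 The potential is almost convex

The multilinear extension of Rosenthal's potential is
$$\Phi(x)=\sum_e\mathbb E\Big[\sum_{l=1}^{\ell_e}c_e(l)\Big],$$
where $\ell_e$ is a sum of independent Bernoulli variables with means $x_{1e},\dots,x_{ne}$. It satisfies $0\le\Phi\le nm$ and $\nabla_{x_i}\Phi=g_i$, and it is affine in each $x_i$. Put
$$\mathcal X^\tau=\prod_i\mathcal X_i^\tau,\qquad R(x)=\sum_iR_i(x_i),\qquad \Psi=\Phi+\tau R.$$
Sums over pairs $(i,e)$ range over $e\in E_i$.

**Lemma 5.1.** *Let $x,a,y\in\mathcal X^\tau$ and $v\in\prod_iV_i$.*

*(a) $v^\top\nabla^2\Phi(x)v\ge-\sum_{i,e}v_{ie}^2/x_{ie}$.*

*(b) The function $f=\Phi+\frac\tau2R$ satisfies $f(a+\theta(y-a))\le(1-\theta)f(a)+\theta f(y)+\theta D$.*

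For given $\tau$ and $\theta$, the defect $D$ does not depend on $n$. The reason is that a resource on which many agents randomize has a load of large variance, which smooths its cost.

### 5.2 Progress in one phase

**Lemma 5.2.** *Suppose that $W$ lies in the ball of radius $1/8$ and that $\|\hat z^t\|\le3G$. Let $z^t$ be the mean of $\hat z^t$ given the past. With probability at least $1-(\Lambda+2)\exp(-\Lambda)$, Algorithm 1 satisfies*
$$\frac1L\sum_{t=1}^L\langle z^t,h^t-u\rangle\le\zeta\|u\|+2^{-\Lambda}\qquad\text{for all }u\in W. \tag{2}$$

We check the hypotheses in Algorithm 2. The parameters satisfy
$$r:=\theta S=\frac{\zeta}{2\tau}\le\frac1{200},\qquad \theta\sqrt m\le\frac\zeta{12},\qquad \eta+3\zeta\le\frac\tau2. \tag{3}$$
By Lemma 3.1, $W_i$ lies in the ball of radius $r$. Lemma 3.2 and facts (F1) and (F2) of Appendix A give $\|\hat z_i^t\|^*_{a_i}\le2G+\tau\sqrt\nu+\eta\le3G$.

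Call a complete phase *good* if (2) holds for every agent. Since $L\ge\Lambda+2$, all complete phases are good with probability at least $1-nT\exp(-\Lambda)\ge1-\delta/10$.

Consider a phase that moves the anchors from $a$ to $a^+$. Write $|u|=\sum_i\|u_i\|_{a_i}$, and let $w=\frac1L\sum_t|h^t|$ be the *movement* in the phase.

**Lemma 5.3.** *In a good phase, every $u\in\prod_iW_i$ satisfies*
$$\Psi(a^+)+(\eta-\zeta)w\le\Psi(a+u)+(\eta+2\zeta)|u|+1/T .$$

So the agents jointly compete with every coordinated displacement $u$, and the error scales with $|u|$ rather than with $n$.

### 5.3 Convergence by raising the friction

Let $d_i(x_i,y_i)$ be the Riemannian distance of $R_i$ [20], that is, the infimum of $\int\|\gamma'\|_{\gamma}$ over piecewise smooth curves $\gamma$ in $U_i$ from $x_i$ to $y_i$. Let $d=\sum_id_i$.

The potential that can still be released under friction $\lambda$ is
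$$\mathcal E_\lambda(a)=\max_{y\in\mathcal X^\tau}\big[\Psi(a)-\Psi(y)-\lambda\,d(a,y)\big].$$
It is nonnegative and non-increasing in $\lambda$. The *progress* of a phase is
$$P=\Psi(a)-\Psi(a^+)-(\eta-\zeta)w+1/T.$$

**Lemma 5.4.** *In a good phase, $P\ge0$ and the following hold.*

*(a) $\mathcal E_\lambda(a^+)\le\mathcal E_\lambda(a)-P-(\eta-2\zeta-\lambda)w+1/T$ for $0\le\lambda\le\tau/2$.*

*(b) $P\ge\theta\,(\mathcal E_{\eta+3\zeta}(a)-D)$.*

*(c) $P\ge\theta\,(\mathrm{Gap}_i(a)-\epsilon_0)$ for every agent $i$.*

Parts (a) and (b) imply that each stage halves the releasable potential, up to an additive $D+2$. This gives the next lemma, whose second bound has no factor of $n$.

**Lemma 5.5.** *Suppose all complete phases are good. The sum of $P+20\zeta w$ over all of them is at most $nm+1$. The sum over those in stage $\Lambda+1$ is at most $5D$.*

We now prove the theorem. Since $\|h\|_1\le\sqrt m\|h\|_{a_i}$, inequalities (1) and (3) and Lemma 5.4(c) show that in a good phase
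$$\sum_t\mathrm{Gap}(x^t)\le L\big(\mathrm{Gap}(a)+\sqrt m\,w\big)\le L\epsilon_0+\frac L\theta(P+20\zeta w).$$
In any round the gap is at most $m$. We sum in two ways.

- Apply the display to all complete phases, and the bound $m$ to the incomplete one. The total is at most $\epsilon_0T+3NmL/\theta$.
- Apply the display only to the complete phases of stage $\Lambda+1$. There are at most $(\Lambda M+1)L\le4\Lambda L/\theta$ other rounds. The total is at most $\epsilon_0T+(5D+4m\Lambda)L/\theta$.

Hence $\sum_{t\le T}\mathrm{Gap}(x^t)\le\Gamma$.

Lemma 4.2 holds for all agents with probability at least $1-4n\exp(-\Lambda)\ge1-4\delta/10$. On both events, every monitored sum is at most $\sum_t\mathrm{Gap}(x^t)+\Xi\le\Gamma+\Xi$. So no monitor fires, and the monitored process coincides with the one we analyzed. Lemma 4.1 completes the proof. ∎

## 6 Conclusion

No-regret agents who see only their own costs can equilibrate any congestion game in a number of rounds polylogarithmic in the population, and a logarithmic number is necessary. The optimal exponents of $\log n$, $m$ and $1/\epsilon$ remain open. We also do not know whether polylogarithmic convergence is compatible with $\sqrt T$ regret, or whether approximate pure equilibria can be reached equally fast under bandit feedback.

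## A Standard Facts and Proofs for Section 3.1

We use the following properties of a $\nu$-self-concordant barrier [18, Chapter 4; 19, Chapter 2]. Let $x\in U_i$, $y\in\overline{U_i}$, $h,v\in V_i$ and $s=\|y-x\|_x$.

- **(F1)** If $\|h\|_x\le1$, then $x+h\in\overline{U_i}$. Also, $\|\nabla R_i(x)\|_x^*\le\sqrt\nu$.
- **(F2)** $B_i(y,x)\ge s-\ln(1+s)$. If $s\le1/2$, then $B_i(y,x)\le-s-\ln(1-s)\le s^2$ and $\|h\|_y\le\|h\|_x/(1-s)$.
- **(F3)** If $\langle\nabla R_i(x),y-x\rangle\ge0$, then $s\le\nu+2\sqrt\nu\le3\nu$.
- **(F4)** $R_i((1-\tau)y+\tau x)\le R_i(x)+\nu\ln(1/\tau)$.
- **(F5)** $|\nabla^3R_i(x)[v,h,h]|\le2\|v\|_x\|h\|_x^2$.

We also use Pinelis's inequality [22, Theorem 3.5]. If $T$ martingale differences in a Euclidean space have norm at most $b$, then with probability at least $1-2\exp(-\Lambda)$ all partial sums have norm at most $b\sqrt{2T\Lambda}$. For a one-sided bound on real variables, the failure probability is $\exp(-\Lambda)$ (Azuma–Hoeffding).

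**Proof of Lemma 3.1.** Optimality of $o_i$ gives $\langle\nabla R_i(o_i),y-o_i\rangle\ge0$, so (F3) yields the first claim.

Under semi-bandit feedback, the second claim follows from $x_e\ge\tau o_{ie}$. Under bandit feedback, let $\|h\|_{o_i}=1$. By (F1), $o_i\pm h\in\mathcal X_i$, and hence $x\pm\tau h\in\mathcal X_i$. Fact (F3) applies to one of the two signs, so $\tau\|h\|_x\le3\nu=\alpha$.

The third claim follows from the first two. The fourth follows from (F4) and the choice of $o_i$. ∎

**Proof of Lemma 3.2.** Under semi-bandit feedback, the means are immediate, and $\langle\hat g,h\rangle\le\sum_e|h_e|/x_e\le\sqrt m\|h\|_x$.

Under bandit feedback, $x+b\in\mathcal X_i$ by (F1). We have $\mathbb E\,b=0$ and $\mathbb E[C\mid b]=\langle g_i^t,x+b\rangle$. Writing $(b_l)$ for the basis,
$$\mathbb E\langle\hat g,h\rangle=\sum_l\langle g_i^t,b_l\rangle\langle b_l,h\rangle_x=\langle g_i^t,h\rangle.$$
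Finally, $\|\hat g\|_x^*\le(\dim V_i)\,C\le m^2$. ∎

## B Proofs for Section 4

**Proof of Lemma 4.1.** Since $\tau\ge T^{-1/4}$, the logarithms in $\epsilon_0$ and $D$ are $O(\Lambda)$. Thus
$$\epsilon_0=O(m\Lambda\tau),\qquad 5D+4m\Lambda=O(m\Lambda/\tau),\qquad L/\theta=O(Q/\tau^3).$$
The choice of $\tau$ gives $\min\{Q/\tau^4,NQ/\tau^3\}\le\tau T$. Hence $\Gamma=O(m\Lambda\tau T)$.

The choice of $\tau$ also gives $T\ge Q/\tau^4$. Therefore
$$\frac\Xi T=\frac{18G\nu\alpha}{\tau}\sqrt{\frac\Lambda T}\le18\sqrt{\nu\alpha}\,\tau=O(m\tau).\qquad∎$$

**Proof of Lemma 4.2.** Let $\xi^t=\hat g_i^t-g_i^t$. By Lemmas 3.1 and 3.2, these are martingale differences with $\|\xi^t\|^*_{o_i}\le2G\alpha/\tau$. Split the sum as
$$\sum_{t'}\langle\xi^{t'},x_i^{t'}-o_i\rangle+\Big\langle\sum_{t'}\xi^{t'},\ o_i-y\Big\rangle .$$
Both $x_i^{t'}-o_i$ and $o_i-y$ have norm at most $3\nu$ at $o_i$. Two applications of Pinelis's inequality bound each term in absolute value by $GS\sqrt{2T\Lambda}\le\Xi/2$. ∎

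**Proof of Lemma 4.3.** Let $s=\|x_i^{t+1}-x_i^t\|_{x_i^t}$. The optimality condition for $x_i^{t+1}$, Lemma 3.2 and (F2) give
$$\frac{\langle\hat g_i^t,x_i^t-y\rangle}{G\sqrt T}\le B_i(y,x_i^t)-B_i(y,x_i^{t+1})+\frac s{\sqrt T}-s+\ln(1+s).$$
The maximum over $s$ of the last three terms is $-T^{-1/2}-\ln(1-T^{-1/2})$. This is at most $1/T$, because $\tau\le1/4$ forces $T\ge4$. Also, $B_i(y,o_i)\le R_i(y)-R_i(o_i)\le\nu\ln(1/\tau)$. Summing gives the bound $G\sqrt T(1+\nu\ln(1/\tau))\le\Xi$. ∎

## C Proofs for Section 5

### C.1 Proof of Lemma 5.1

Fix a resource and drop its index. Let $\phi$ be its term in $\Phi$. Let $b_i$ be independent Bernoulli variables with means $x_i$, and let $\ell=\sum_ib_i$. Write $\ell_{-i}$ and $\ell_{-ij}$ for the sums that omit the indicated agents.

Put $\Delta(l)=c(l)-c(l-1)$ for $2\le l\le n$, and $\Delta(l)=0$ otherwise. Then $\Delta\ge0$ and $\sum_l\Delta(l)\le1$. We have $\partial_i^2\phi=0$, and for $i\ne j$,
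$$\partial_i\partial_j\phi=\mathbb E\,\Delta(\ell_{-ij}+2)=\frac{\mathbb E[b_ib_j\Delta(\ell)]}{x_ix_j}.$$
Let $\kappa_i=\max_l\Pr[\ell_{-i}=l]$. Completing the square gives
$$v^\top\nabla^2\phi\,v=\mathbb E\Big[\Delta(\ell)\Big(\sum_i\frac{v_ib_i}{x_i}\Big)^2\Big]-\sum_i\frac{v_i^2}{x_i}\,\mathbb E\,\Delta(\ell_{-i}+1)\ \ge\ -\sum_i\kappa_i\frac{v_i^2}{x_i}. \tag{4}$$
Since $\kappa_i\le1$, summing over resources proves (a).

For (b), let $\Sigma=\sum_ix_i(1-x_i)$, and let $\Sigma_{-i}$ be the same sum without agent $i$. For $|\omega|\le\pi$,
$$|\mathbb E\exp(\mathrm i\omega\ell_{-i})|\le\exp\big(-\Sigma_{-i}(1-\cos\omega)\big)\le\exp(-2\Sigma_{-i}\,\omega^2/\pi^2).$$
Fourier inversion gives $\kappa_i^2\Sigma_{-i}\le\pi/8$. Hence $\kappa_i^2\Sigma\le\pi/8+1/4\le1$.

Now take $v=y-a$ and $x=a+tv$ with $0<t<1$. Then
$$x_i(1-x_i)=(1-t)a_i(1-a_i)+t\,y_i(1-y_i)+t(1-t)v_i^2,$$
so $\sum_iv_i^2\le\Sigma/(t(1-t))$. It follows that $\sum_i\kappa_i^2v_i^2\le1/(t(1-t))$. By the inequality of arithmetic and geometric means,
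$$\sum_i\kappa_i\frac{v_i^2}{x_i}\le\frac\tau2\sum_i\frac{v_i^2}{x_i^2}+\frac1{2\tau}\sum_i\kappa_i^2v_i^2\le\frac\tau2\sum_i\frac{v_i^2}{x_i^2}+\frac1{2\tau t(1-t)} .$$
Insert this in (4) and sum over resources. The Hessian of $\frac\tau2R$ absorbs the first term, which leaves
$$\frac{\mathrm d^2}{\mathrm dt^2}f(a+tv)\ge-\frac m{2\tau t(1-t)}.$$

The entropy $H(t)=-t\ln t-(1-t)\ln(1-t)$ has $H''(t)=-1/(t(1-t))$. So $f(a+tv)-\frac m{2\tau}H(t)$ is convex on $[0,1]$. Part (b) follows from $H(0)=H(1)=0$ and $H(\theta)\le\theta(1+\ln(1/\theta))$. ∎

### C.2 Proof of Lemma 5.2

A *run* is a maximal set of rounds with the same radius $\rho$. Doubling requires $\rho/2<1/8$, so at most $\Lambda$ radii are possible.

For each possible radius, apply Azuma–Hoeffding to the sum of $\langle z^t-\hat z^t,h^t\rangle$ over the rounds with that radius. The increments are at most $6G\rho$ in absolute value. Also apply Pinelis's inequality to $\sum_t(\hat z^t-z^t)$. With the stated probability, each of the former sums is at most $6G\rho\sqrt{2L\Lambda}$, and the latter has norm at most $6G\sqrt{2L\Lambda}\le\beta$. We work on this event.

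Fix $u\in W$ and a run with radius $\rho$. Let $Z$ be the sum of $\hat z^t$ over the run, and write $\sigma=\sigma_Z$. The usual bound for projected gradient descent gives
$$\sum_{\rm run}\langle\hat z^t,h^t\rangle\le-\sigma(\rho)+3G\rho\sqrt L.$$
Since $3+6\sqrt2\le12$,
$$Y:=\sum_{\rm run}\langle z^t,h^t\rangle-\langle Z,u\rangle\le\beta\rho+\sigma(\|u\|)-\sigma(\rho).$$

The function $\sigma$ is non-decreasing, and it is concave because $W$ is convex. The quantity $\sigma(\rho)-\sigma(\rho/2)$ was below $3\beta\rho$ before the last round of the run, and one round changes it by at most $4.5G\rho$. So it is at most $4\beta\rho$. We obtain three bounds.

1. If $\rho\le\|u\|$, concavity gives $\sigma(\|u\|)-\sigma(\rho)\le8\beta(\|u\|-\rho)$. Hence $Y\le8\beta\|u\|$.
2. If $\rho>\|u\|$, then $Y\le\beta\rho$.
3. If $\rho\ge2\|u\|$ and the run ends by doubling, then $Y\le-2\beta\rho$.

Thus every run has $Y\le8\beta\|u\|$, except possibly the last one when its radius satisfies $\rho\ge4\|u\|$. If that run is also the first, it has $Y\le2^{-\Lambda}\beta$. Otherwise, bound 3 applies to its predecessor, which has radius $\rho/2$, and the two runs together contribute at most $0$.

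Adding $\langle\sum_t(\hat z^t-z^t),u\rangle\le\beta\|u\|$ gives
$$\sum_t\langle z^t,h^t-u\rangle\le9\Lambda\beta\|u\|+2^{-\Lambda}\beta.$$
The choice of $L$ ensures $9\Lambda\beta\le\zeta L$, and (2) follows. ∎

### C.3 Proof of Lemma 5.3

Let $\bar h=a^+-a=\frac1L\sum_th^t$. Sum (2) over the agents. Using $\langle v_i^t,h_i^t-u_i\rangle\ge\|h_i^t\|_{a_i}-\|u_i\|_{a_i}$ and $n2^{-\Lambda}\le1/T$, we get
$$\frac1L\sum_t\langle\nabla\Phi(a+h^t),h^t-u\rangle+\tau\langle\nabla R(a),\bar h-u\rangle\le-\eta w+(\eta+\zeta)|u|+\frac1T. \tag{5}$$

Let $\chi(h)=\sum_{i,e}h_{ie}^2/a_{ie}$. On $\prod_iW_i$ we have $a+h\ge a/2$ coordinatewise. By Lemma 5.1(a), $\Phi(a+h)+\chi(h)$ is convex on this set. Jensen's inequality and the gradient inequality give
$$\Phi(a^+)\le\Phi(a+u)+\chi(u)+\frac1L\sum_t\langle\nabla\Phi(a+h^t)+\nabla\chi(h^t),\,h^t-u\rangle.$$
We have $\langle\nabla\chi(h),h-u\rangle\le3\chi(h)+\chi(u)$. Since $|h_{ie}|\le\theta$, we also have $\chi(h)\le\theta\sqrt m\,|h|\le\zeta|h|/12$. Hence
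$$\Phi(a^+)-\Phi(a+u)\le\frac1L\sum_t\langle\nabla\Phi(a+h^t),h^t-u\rangle+\frac\zeta4w+\frac\zeta6|u|. \tag{6}$$

By (F2), $\sum_iB_i(a_i^+,a_i)\le\sum_i\|\bar h_i\|_{a_i}^2\le rw$. Together with the convexity of $R$ and $\tau r=\zeta/2$, this gives
$$\tau R(a^+)-\tau R(a+u)\le\tau\langle\nabla R(a),\bar h-u\rangle+\frac\zeta2w. \tag{7}$$
Add (6) and (7), and apply (5). ∎

### C.4 Proof of Lemma 5.4

We first compare $d_i$ with the local norm. For $x,y\in U_i$ and $s=\|y-x\|_x$,
$$d_i(x,y)\ge\ln(1+s),\qquad\text{and}\qquad d_i(x,y)\le s+s^2\ \text{ if }s\le\tfrac12. \tag{8}$$
For the upper bound, (F2) shows that the straight segment has length at most $-\ln(1-s)$.

For the lower bound, let $\gamma$ be a curve from $x$ to $y$ on $[0,1]$, and let $l(t)$ be its length up to time $t$. By (F5), $\|h\|_x\le\exp(l(t))\|h\|_{\gamma(t)}$ for all $h$. Hence
$$s\le\int\|\gamma'\|_x\le\int\exp(l)\,l'=\exp(l(1))-1.$$

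Taking $u=0$ in Lemma 5.3 gives $P\ge0$.

*(a)* The triangle inequality gives
$$\mathcal E_\lambda(a^+)\le\mathcal E_\lambda(a)+\Psi(a^+)-\Psi(a)+\lambda\,d(a,a^+).$$
By (8) and (3), $\lambda\,d(a,a^+)\le\lambda(1+r)w\le(\lambda+\zeta)w$. Substituting the definition of $P$ proves (a).

*(b)* Fix $y\in\mathcal X^\tau$. Put $u=\theta(y-a)$ and $s_i=\|y_i-a_i\|_{a_i}\le S$. By (F2), the Jensen gap of $R_i$ satisfies
$$\begin{aligned}J_i&:=(1-\theta)R_i(a_i)+\theta R_i(y_i)-R_i(a_i+u_i)\\&=\theta B_i(y_i,a_i)-B_i(a_i+u_i,a_i)\ \ge\ \theta\big(s_i-\ln(1+s_i)-rs_i\big).\end{aligned}$$
Write $\Psi=f+\frac\tau2R$, and apply Lemmas 5.3 and 5.1(b). This gives
$$P\ge\theta\big(\Psi(a)-\Psi(y)-D\big)+\sum_i\Big[\frac\tau2J_i-(\eta+2\zeta)\theta s_i\Big].$$
By (3), $\tau r/2\le\zeta$ and $\tau/2\ge\eta+3\zeta$. So each bracket is at least $-\theta(\eta+3\zeta)\ln(1+s_i)$, and
$$P\ge\theta\Big[\Psi(a)-\Psi(y)-(\eta+3\zeta)\sum_i\ln(1+s_i)-D\Big]. \tag{9}$$
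Apply (8) and maximize over $y$.

*(c)* Let $p$ be a best response of agent $i$ to $a$. Take $y_i=(1-\tau)p+\tau o_i$, and $y_j=a_j$ for $j\ne i$. The potential $\Phi$ is affine on the segment from $a$ to $y$, so $f$ is convex there and (9) holds without the term $D$. It remains to substitute
$$\Phi(a)-\Phi(y)\ge\mathrm{Gap}_i(a)-\tau m,\qquad R(a)-R(y)\ge-\nu\ln(1/\tau),\qquad s_i\le S.\qquad∎$$

### C.5 Proof of Lemma 5.5

The terms $1/T$ sum to at most $1$ over all phases. The initial anchor $o$ minimizes $R$, so $\mathcal E_0(o)\le nm$. Summing Lemma 5.4(a) with $\lambda=0$ proves the first claim, since $\eta-2\zeta\ge20\zeta$.

For the second claim, assume stage $\Lambda+1$ is reached. Let $\lambda_j=25j\zeta$. Let $A_j$ be the value of $\mathcal E_{\lambda_j}$ at the end of stage $j$, with $A_0=\mathcal E_0(o)$.

In stage $j$ we have $\eta=\lambda_j-3\zeta$. Summing Lemma 5.4(a) with $\lambda=\lambda_{j-1}$ gives
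$$\sum_{\text{stage }j}(P+20\zeta w)\le A_{j-1}+1. \tag{10}$$
Combining Lemma 5.4(a) for $\lambda=\lambda_j$ with Lemma 5.4(b) gives
$$\mathcal E_{\lambda_j}(a^+)\le(1-\theta)\,\mathcal E_{\lambda_j}(a)+\theta D+5\zeta w+1/T .$$

At the start of stage $j$, we have $\mathcal E_{\lambda_j}\le\mathcal E_{\lambda_{j-1}}=A_{j-1}$. For $j\le\Lambda$, iterate the last display $M\ge2/\theta$ times, and bound the movement by (10). This yields
$$A_j\le\exp(-2)A_{j-1}+D+\frac{A_{j-1}+1}4+1\le\frac{A_{j-1}}2+D+2 .$$
Hence $A_\Lambda\le2^{-\Lambda}nm+2D+4\le2D+5$. Since $D\ge2$, inequality (10) for $j=\Lambda+1$ gives the bound $5D$. ∎

## D Proofs of Theorems 3.6 and 3.7

**Proof of Theorem 3.6.** *The variant.* Choose $\tau\le1/4$ so that $\epsilon_0\le\epsilon/4$. This is possible with $1/\tau=O((m/\epsilon)\log(2m/\epsilon))$. Define $\Lambda,\zeta,\theta,L,M,D$ as before, for a horizon $T$ fixed below. Lemmas 5.1–5.5 still apply, because their proofs use no relation between $\tau$ and $T$. Put
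$$K=\Big\lceil\frac{20D}{\theta\epsilon}\Big\rceil+1,\qquad \omega=\frac\epsilon{6K},\qquad L'=\Big\lceil\frac{8G^2S^2\Lambda}{\omega^2}\Big\rceil .$$

The agents run the first $\Lambda$ stages without the monitor. They then run $K$ phases of stage $\Lambda+1$, each preceded by a test.

In the $k$-th test, every agent plays her anchor for $L'$ rounds. She estimates $\mathrm{Gap}_i(a)$ by using the average of her estimators $\hat g_i^t$ in place of $g_i(a)$. She takes part in the $k$-th phase if her estimate exceeds $\epsilon/2+2k\omega$. Otherwise she uses $W_i=\{0\}$. After the last phase, every agent plays her anchor forever.

The total length is $\Lambda ML+K(L+L')$, which is polynomial in $m$, $1/\epsilon$ and $\Lambda$. Since $\Lambda$ is logarithmic in $T$, some $T=\mathrm{poly}(m,1/\epsilon,\log(N/\delta))$ is at least this length. Fix such a $T$.

*Analysis.* As in Lemma 4.2, Pinelis's inequality shows that each estimate has error at most $2GS\sqrt{2\Lambda/L'}\le\omega$, except with probability $2\exp(-\Lambda)$. So with probability at least $1-\delta$, all estimates are this accurate and all phases are good.

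In a phase where some agents abstain, Lemma 5.3 holds for displacements $u$ that vanish on those agents. This suffices for $P\ge0$, for Lemma 5.4(a), and for Lemma 5.4(c) applied to a participant. In particular, (10) still bounds the total progress of the $K$ phases by $5D$.

A participant has gap above $\epsilon/2$, so a phase with a participant has $P\ge\theta\epsilon/4$. Hence some phase $k\le K$ has no participant. At that phase,
$$\mathrm{Gap}(a)\le\epsilon/2+(2k+1)\omega\le\epsilon,$$
and the anchors do not move. Every later estimate at these anchors is at most $\epsilon/2+2(k+1)\omega$, so nobody takes part again. ∎

**Proof of Theorem 3.7.** Each agent picks one of two resources. Resource 1 costs $1/2$. Resource 2 costs $0$ if its load $\ell$ is at most $k$, and $1$ otherwise. Draw $k$ uniformly from a set of $\Omega(\sqrt n)$ integers in $[n/3,2n/3]$ that are pairwise at least $6\sqrt n$ apart.

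In any independent profile, $\mathrm{Var}(\ell)\le n/4$. Suppose $\mathbb E\ell\le k-3\sqrt n$. Chebyshev's inequality gives $g_{i2}\le\Pr[\ell\ge k]\le1/36$ for all $i$, and some agent uses resource 1 with probability at least $1/3$. Suppose instead that $\mathbb E\ell\ge k+3\sqrt n$. Then $1-g_{i2}\le\Pr[\ell\le k]\le1/36$ for all $i$, and some agent uses resource 2 with probability at least $1/3$.

In both cases the gap is at least $\frac13\cdot\frac{17}{36}>\frac17$. So each profile is a $\frac17$-NE for at most one value of $k$.

Fix the algorithm's randomness. Given the actions, all feedback in a round is determined by one bit, the cost of resource 2. As $k$ varies, fewer than $2^T$ distinct profiles can therefore occur in the first $T$ rounds. For $T\le\frac14\log_2n$, the algorithm succeeds for an $O(n^{-1/4})$ fraction of the values of $k$. Averaging over its randomness gives a value of $k$ with the stated property. ∎
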